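\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\title{Rigidity of reduced products in continuous logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\def\frechet{\mathrm{Fin}^\ast}
\def\OCA{\mathrm{OCA}}
\def\pow{\mathcal P}
\def\cont{\mathfrak c}
\def\theory{\mathcal T}
\def\cX{\mathcal X}
\def\cU{\mathcal U}
\def\cW{\mathcal W}
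\def\rs{{\upharpoonright}}

\begin{document}

\maketitle

\begin{abstract}
We prove that, under the Open Colouring Axiom, an isometry between two reduced products of separable metric spaces by the Fr\'echet filter is trivial if and only if the two systems of coordinates commute. It follows that all isomorphisms between connected reduced products are trivial, whatever the signature. Among the theories preserved under reduced products, we characterise by Palyutin formulas those for which all isomorphisms are trivial. For reduced products of countable groups we obtain a dichotomy: either the Open Colouring Axiom makes all isomorphisms trivial, or there are $2^{\cont}$ automorphisms in ZFC.
\end{abstract}

\section*{Introduction}

There is an obvious way to build an isomorphism between two reduced products $\prod_m M_m/\frechet$ and $\prod_n N_n/\frechet$ by the Fr\'echet filter. One splits each $M_m$ into finitely many direct factors and regroups these factors, finitely many at a time, into the $N_n$'s. For metric structures, the splittings only need to be exact in the limit. We call such isomorphisms \emph{trivial}.

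Whether there are other isomorphisms depends on set theory. The Boolean algebra $\pow(\omega)/\mathrm{Fin}$ has $2^\cont$ automorphisms under CH \cite{Rud}. Shelah showed that consistently all of its automorphisms are trivial \cite{She}, and Veli\v ckovi\'c derived this from Martin's Axiom and Todor\v cevi\'c's Open Colouring Axiom, $\OCA$ \cite{Vel}. It also depends on the structures: De Bondt, Farah and Vignati proved in ZFC that a reduced product of countable structures is saturated if its theory is stable \cite{DFVsat}. They asked what makes a reduced product rigid, and whether there is a notion of triviality for which forcing axioms make all isomorphisms trivial \cite{DFV,DFVsat}.

The general results obtained so far concern \emph{coordinate respecting} isomorphisms, which are assumed from the start to induce an automorphism of $\pow(\omega)/\mathrm{Fin}$. Under $\OCA$ and a fragment of Martin's Axiom these are trivial, by \cite{DFV} for countable structures and by De Bondt and Vignati \cite{DV} for separable metric ones. Farah, Gannon and Touchard used Palyutin formulas to characterise the classes of classical structures which \emph{recognise coordinates}, i.e.\ in which all isomorphisms respect coordinates \cite{FGT}. This property fails as soon as one member of the class is a nontrivial direct product. In the metric setting, rigidity has been proved one category at a time, for instance for C*-algebras \cite{MV,Vig}, for symmetric groups \cite{DT1}, and for unitary groups and tracial matrix algebras \cite{DT2}.

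In Section~\ref{sec:decompositions} we introduce a weaker condition. Each set of indices splits a reduced product into two factors. We call an isometry \emph{compatible} if the splittings of its domain commute with those of its range. Nothing is assumed about where a set of coordinates is sent. Our main result, proved in Sections~\ref{sec:product form} and~\ref{sec:compatible}, is that this necessary condition for triviality is also sufficient.

\begin{theorem*}
Assume $\OCA$. Let $\Phi$ be an isometry between two reduced products of separable metric spaces. The following are equivalent:
\begin{enumerate}[(i)]
\item $\Phi$ is trivial;
\item $\Phi$ is compatible.
\end{enumerate}
\end{theorem*}

Martin's Axiom is not used. Along the way we remove it from the lifting theorems of \cite{DFV,DV}, which was left open in \cite{DFV}.

Compatibility is automatic when all direct decompositions commute. This is the \emph{strict refinement property} of Chang, J\'onsson and Tarski \cite{CJT}. In Section~\ref{sec:palyutin} we use Fronteau's continuous Palyutin formulas \cite{Fro} to show that it is the exact dividing line for theories.

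\begin{theorem*}
Assume $\OCA$. Let $\theory$ be a theory in a countable metric signature which is preserved under reduced products. The following are equivalent:
\begin{enumerate}[(i)]
\item Every model of $\theory$ has the strict refinement property;
\item For every $\epsilon>0$ there is a Palyutin formula $\pi$ such that, in all models of $\theory$,
\[\pi(x,x,z,w)\le 0,\qquad \pi(x,y,x,y)\le 0,\qquad \pi(x,y,z,z)\le 0\ \Rightarrow\ d(x,y)\le\epsilon~;\]
\item Every isomorphism between reduced products of separable models of $\theory$ is trivial.
\end{enumerate}
\end{theorem*}

Section~\ref{sec:rigidity} contains two applications. The first says that, in continuous logic, the metric alone is usually enough to force rigidity.

\begin{theorem*}
Assume $\OCA$. If a reduced product of separable metric spaces is connected, then every isometry from it onto a reduced product of separable metric spaces is trivial.
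\end{theorem*}

This covers all separable geodesic spaces of bounded diameter, and so the unit balls of all the Banach spaces $\ell_\infty(X_n)/c_0(X_n)$ with $X_n$ separable. It gives the passage from an arbitrary isomorphism to asymptotic maps between coordinates for all connected structures at once. Correcting these maps to exact morphisms is a separate question of Ulam stability, which we do not consider. The second application settles the rigidity problem for groups.

\begin{theorem*}
Let $G$ be a reduced product of countable groups. If there is a nontrivial homomorphism from $G$ into its centre, then $G$ has $2^\cont$ automorphisms. Otherwise, $\OCA$ implies that every isomorphism from $G$ onto a reduced product of countable groups is trivial.
\end{theorem*}

Several ingredients of the proofs come from earlier work. Tree-like almost disjoint families and stabilisers are used as in \cite{Vel,Far}. The form of $\OCA$ that we apply, the choice of one witness at each node of a tree, and the argument by a maximal number of disagreements come from \cite{DFV,DV,Biba}. Condition (ii) on Palyutin formulas is modelled on Willard's property $(\ast)$ for varieties \cite{Wil,ST}. The treatment of connected spaces follows Hashimoto \cite{Has} and McKenzie \cite{McK}.

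\section*{Notations}

Metric structures, their reduced products and Palyutin formulas are as in \cite{Fro}. Classical structures are given the discrete metric. Products carry the maximum metric, an empty product is a point, and \emph{isometries are surjective}. In every sequence of metric spaces, the spaces are nonempty and have uniformly bounded diameter. For $a,b\in\prod_m M_m$ and $S\subseteq\omega$ we put
\[d_S(a,b)=\limsup_{m\in S}d(a_m,b_m)~,\]
which is $0$ if $S$ is finite, and $d=d_\omega$. The quotient by $d=0$ is $\prod_m M_m/\frechet$. Reduced products are taken by $\frechet$ unless otherwise stated. We often use the same letter for a sequence and its class.

When we speak of continuous maps, Borel sets or meagre sets in a product of countable sets, the factors carry the \emph{discrete} topology, even if they are metric spaces. We identify $\pow(\omega)$ with $2^\omega$.

For $R\subseteq\omega\times\omega$ we write $R[m]=\{n:(m,n)\in R\}$ and $R[S]=\bigcup_{m\in S}R[m]$. We call $R$ a \emph{band} if all the sets $R[m]$ and $R^{-1}[n]$ are finite. We say that $R$ \emph{avoids} $(S,T)$ if $R\cap(S\times T)=\emptyset$. The \emph{diagonal union} of bands $R_k$ is $\bigcup_k\{(m,n)\in R_k:m,n\ge k\}$. It is a band, and it contains all but finitely many elements of each $R_k$.

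\tableofcontents

\section{Decompositions of reduced products}
\label{sec:decompositions}

\begin{definition}
A \emph{decomposition} of a metric space (resp.\ of a structure) $X$ is an isometry (resp.\ an isomorphism) $X\simeq A\times B$. We write $x=(x_A,x_B)$ and identify the decomposition with the operation $f(x,y)=(x_A,y_B)$. Two decompositions $f,g$ \emph{commute} if
\[f(g(x,y),g(z,w))=g(f(x,z),f(y,w))\]
for all $x,y,z,w$. If any two decompositions commute, $X$ has the \emph{strict refinement property}.
\end{definition}

The definition of commutation is symmetric in $f$ and $g$. The following is standard \cite{CJT}.

\begin{lemma}\label{lem:commute}
Let $f$ and $g$ be the decompositions $X=A\times B$ and $X=C\times D$ of a metric space. The following are equivalent:
\begin{enumerate}[(i)]
\item $f$ and $g$ commute;
\item $g(x,y)_A$ depends only on $(x_A,y_A)$, and $g(x,y)_B$ depends only on $(x_B,y_B)$;
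\item $X=X_{AC}\times X_{AD}\times X_{BC}\times X_{BD}$, where $f$ is the decomposition $(X_{AC}\times X_{AD})\times(X_{BC}\times X_{BD})$ and $g$ is the decomposition $(X_{AC}\times X_{BC})\times(X_{AD}\times X_{BD})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking $A$-components and $B$-components in the commutation identity shows that (i) and (ii) are equivalent. Assume (ii). Then $g=g_A\times g_B$ for idempotent operations $g_A$ on $A$ and $g_B$ on $B$. A slice $A\times\{b\}$ is thus closed under $g$, so it is the product of a subset of $C$ and a subset of $D$. This shows that $g_A$ is a decomposition of $A$. The same holds for $g_B$, and (iii) follows. Clearly (iii) implies (i).
\end{proof}

Let $M=\prod_m M_m/\frechet$ and $N=\prod_n N_n/\frechet$. For $S\subseteq\omega$, let $f_S(a,b)$ be the element of $M$ equal to $a$ on $S$ and to $b$ elsewhere. This is a decomposition of $M$. We denote by $g_T$, for $T\subseteq\omega$, the analogous decompositions of $N$.

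\begin{definition}
An isometry $\Phi:M\to N$ is \emph{compatible} if, once $M$ and $N$ are identified through $\Phi$, every $f_S$ commutes with every $g_T$.
\end{definition}

\begin{definition}\label{def:trivial}
An isometry $\Phi:M\to N$ is \emph{trivial} if there are an infinite band $R$, metric spaces $P_{mn}$ for $(m,n)\in R$, and maps
\[\alpha_m:M_m\to\prod_{n\in R[m]}P_{mn}~,\qquad \beta_n:N_n\to\prod_{m\in R^{-1}[n]}P_{mn}\]
which induce isometries $\alpha$ and $\beta$ from $M$ and $N$ onto $P=\prod_{(m,n)\in R}P_{mn}/\frechet$ such that $\Phi=\beta^{-1}\alpha$. An isomorphism of structures is trivial if it is trivial as an isometry.
\end{definition}

\begin{remark}\label{rk:asymptotic}
The maps $\alpha_m$ induce an isometry if and only if they are \emph{asymptotic isometries}: for some $\epsilon_m\to0$, the map $\alpha_m$ changes distances by at most $\epsilon_m$ and has $\epsilon_m$-dense image. To see this, assemble counterexamples along a subsequence. Composing with approximate inverses of the $\beta_n$'s, we see that a trivial isometry has a lifting whose $n$-th coordinate depends only on the coordinates in $R^{-1}[n]$. In particular, if all the spaces are separable, there are at most $\cont$ trivial isometries from $M$ to $N$.
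\end{remark}

\begin{proposition}\label{prop:trivial compatible}
Trivial isometries are compatible.
\end{proposition}

\begin{proof}
In $P$, the operations $f_S$ and $g_T$ are the decompositions given by the sets of indices $R\cap(S\times\omega)$ and $R\cap(\omega\times T)$. These commute.
\end{proof}

The converse fails under CH, since every automorphism of $\pow(\omega)/\mathrm{Fin}$ is compatible.

\section{Liftings of product form}
\label{sec:product form}

We use $\OCA$ only through the following equivalent form, called $\OCA^\#$. For distinct $\zeta,\zeta'\in2^\omega$, let $\zeta\wedge\zeta'$ be their longest common initial segment.

\begin{fact}[\cite{DFV}, Theorem 3.3]\label{fact:OCA}
Assume $\OCA$. Let $Y$ be a separable metric space. For $j<\omega$, let $\cW_j$ be a countable family of open subsets of $[Y]^2$, with $\bigcup\cW_{j+1}\subseteq\bigcup\cW_j$. Then one of the following holds:
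\begin{enumerate}[(1)]
\item $Y=\bigcup_jY_j$, where $[Y_j]^2\cap\bigcup\cW_j=\emptyset$ for every $j$;
\item There are an uncountable $Z\subseteq2^\omega$, an injection $u:Z\to Y$, and sets $W_s\in\cW_{|s|}$ such that $\{u(\zeta),u(\zeta')\}\in W_{\zeta\wedge\zeta'}$ for all distinct $\zeta,\zeta'\in Z$.
\end{enumerate}
\end{fact}

In case (2), for every $\kappa:Z\to\omega$ there are distinct $\zeta,\zeta'\in Z$ with $\kappa(\zeta)=\kappa(\zeta')\le|\zeta\wedge\zeta'|$, because $\kappa$ is constant on an uncountable set.

Let $E_m$, for $m<\omega$, be nonempty countable sets.

\begin{lemma}\label{lem:nonmeagre}
Let $\cU\subseteq\prod_mE_m$ be nonmeagre. If $S$ is infinite and $c_m\in E_m$ for $m\in S$, then some $e\in\cU$ satisfies $e_m=c_m$ for infinitely many $m\in S$. Consequently, the projection $\cU\to E_m$ is onto for all but finitely many $m$.
\end{lemma}

\begin{proof}
The sequences which agree with $c$ infinitely often form a dense $G_\delta$ set. For the last assertion, choose $c_m$ outside the projection whenever possible.
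\end{proof}

The next lemma will be applied twice, so we state it abstractly. Let $V_m$ be pairwise disjoint countable sets. Suppose that each $v\in V_m$ has a \emph{rank} $r(v)<\omega$, and that each pair $v,v'\in V_m$ has a set of \emph{clashes} $\Gamma(v,v')=\Gamma(v',v)\subseteq\omega$, with $\Gamma(v,v)=\emptyset$.

A \emph{rung} is a tuple $(m,x,v,v',n)$ with $x\in E_m$, $v,v'\in V_m$ and $n\in\Gamma(v,v')$. A \emph{$j$-ladder} is a finite sequence of rungs in which the $m$'s are strictly increasing and at least $j$, and each $n$ exceeds the ranks occurring in all earlier rungs. Given $\cX\subseteq\prod_mE_m$ and $\phi:\cX\to\prod_mV_m$, a pair $(e,e')\in\cX^2$ \emph{realises} a ladder if, for each of its rungs,
\[e_m=e'_m=x~,\qquad\phi(e)_m=v~,\qquad\phi(e')_m=v'~.\]

\begin{lemma}\label{lem:ladder}
Assume $\OCA$. If $\cX$ is nonmeagre, then one of the following holds:
\begin{enumerate}[(a)]
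\item There are nonmeagre $\cU,\cU'\subseteq\cX$ and $l<\omega$ such that $\Gamma(\phi(e)_m,\phi(e')_m)\subseteq[0,l)$ whenever $e\in\cU$, $e'\in\cU'$, $m\ge l$ and $e_m=e'_m$.
\item There are $\Sigma\subseteq2^{<\omega}$ and, for $s\in\Sigma$, an $|s|$-ladder $\lambda_s$ with $2^{|s|+1}$ rungs, with the following property. For every $\kappa:\cX\to\omega$, some $\lambda_s$ is realised by a pair $(e,e')$ with $\kappa(e),\kappa(e')\le|s|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $\cX$ the topology induced by $e\mapsto(e,\phi(e))$. The word ``meagre'' still refers to $\prod_mE_m$. A nonempty ladder defines an open subset of $[\cX]^2$, consisting of the pairs which realise it in one order or the other. Let $\cW_j$ be the family of the sets defined by $j$-ladders with $2^{j+1}$ rungs, and apply Fact~\ref{fact:OCA}. Case (2) gives (b).

In case (1), fix $j$ such that $Y_j$ is nonmeagre. Remove from $Y_j$ its meagre relatively open subsets, whose union is meagre by second countability. This leaves a nonempty set $Y'$ whose nonempty relatively open subsets are all nonmeagre. The $j$-ladders realised in $Y'$ have fewer than $2^{j+1}$ rungs. Take one of maximal length, possibly empty, and a pair $(\bar e,\bar e')$ in $Y'$ realising it. Let $l$ exceed $j$ and all the coordinates $m$ and ranks occurring in this ladder.

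Let $\cU$ be the set of $e\in Y'$ such that $(e,\phi(e))$ agrees with $(\bar e,\phi(\bar e))$ below $l$. Define $\cU'$ in the same way from $\bar e'$. These sets are nonmeagre, and every pair in $\cU\times\cU'$ realises the ladder. A failure of (a) would add a rung to it.
\end{proof}

\begin{proposition}\label{prop:product}
Assume $\OCA$. Let $N_m$ be countable metric spaces, and let $\Psi:\prod_mE_m\to\prod_mN_m$ be such that $d_S(\Psi(e),\Psi(e'))=0$ whenever $e\rs S=e'\rs S$. Then there are maps $h_m:E_m\to N_m$ such that $d(\Psi(e),(h_m(e_m))_m)=0$ for every $e$.
\end{proposition}

\begin{proof}
Fix $\epsilon>0$. Apply Lemma~\ref{lem:ladder} with $\cX=\prod_mE_m$, $V_m=N_m$ and $\phi=\Psi$. For $v,v'\in V_m$, put $r(v)=m$, and put $\Gamma(v,v')=\{m\}$ if $d(v,v')>\epsilon$ and $\Gamma(v,v')=\emptyset$ otherwise.

Suppose (b). Enumerate $\Sigma$ by nondecreasing length. Fewer than $2^{|s|+1}$ nodes precede $s$, so we can select a rung $(m_s,x_s,\dots)$ of each $\lambda_s$ in such a way that the $m_s$ are distinct. Take $c\in\prod_mE_m$ with $c_{m_s}=x_s$ for all $s$. For each $e$ there is $\kappa(e)$ such that $d(\Psi(e)_m,\Psi(c)_m)\le\epsilon/2$ whenever $m\ge\kappa(e)$ and $e_m=c_m$. If $(e,e')$ realises $\lambda_s$ and $\kappa(e),\kappa(e')\le|s|$, then $d(\Psi(e)_{m_s},\Psi(e')_{m_s})\le\epsilon$. This contradicts the definition of a rung.

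Hence (a) holds. By Lemma~\ref{lem:nonmeagre}, for all large $m$ and all $x\in E_m$ we can pick $e'\in\cU'$ with $e'_m=x$. Put $h_m(x)=\Psi(e')_m$. Every $e\in\cU$ then satisfies $d(\Psi(e)_m,h_m(e_m))\le\epsilon$ for all large $m$. Suppose that some $c$ satisfies $d(\Psi(c)_m,h_m(c_m))>2\epsilon$ on an infinite set $S$. Some $e\in\cU$ agrees with $c$ on an infinite $S'\subseteq S$, and then $d_{S'}(\Psi(e),\Psi(c))\ge\epsilon$, a contradiction. So $(h_m)$ approximates $\Psi$ within $2\epsilon$ at every point.

For each $k$, let $(h^k_m)$ approximate $\Psi$ within $2^{-k}$. Testing on a sequence of nearly worst points, we find $l_0<l_1<\cdots$ such that $\sup_xd(h^k_m(x),h^{k+1}_m(x))\le2^{1-k}$ for $m\ge l_k$. Put $h_m=h^k_m$ for $l_k\le m<l_{k+1}$. Then $h_m$ is uniformly within $2^{2-k}$ of $h_m^k$ for $m\ge l_k$, so $(h_m)$ is as required.
\end{proof}

A reduced product does not change when each space is replaced by a dense subset. Together with the triviality of the automorphisms of $\pow(\omega)/\mathrm{Fin}$ under $\OCA$ \cite[Theorem 1]{DFV}, the proposition therefore gives the lifting theorems of \cite{DFV,DV} without Martin's Axiom.

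\begin{corollary}\label{cor:band}
Assume $\OCA$. Let $M_m$ be countable metric spaces and $R$ a band. Let $\Psi:\prod_nE_n\to\prod_mM_m$ be such that $d_S(\Psi(e),\Psi(e'))=0$ whenever $e\rs R[S]=e'\rs R[S]$. Then there are a band $R'\supseteq R$ and maps $h_m:\prod_{n\in R'[m]}E_n\to M_m$ such that $d(\Psi(e),(h_m(e\rs R'[m]))_m)=0$ for every $e$.
\end{corollary}

\begin{proof}
Partition $\omega$ into finite intervals $I_0<I_1<\cdots$ so that $R[I_i]\cap R[I_k]=\emptyset$ whenever $|i-k|\ge2$. Let $R'=\bigcup_iI_i\times R[I_i]$. Apply Proposition~\ref{prop:product} to the sets $\prod_{n\in R[I_i]}E_n$ and the spaces $\prod_{m\in I_i}M_m$, once for even $i$ and once for odd $i$. The unused coordinates of $e$ are given fixed values, which by hypothesis does not affect the result.
\end{proof}

\section{Compatible isometries}
\label{sec:compatible}

Throughout this section we assume $\OCA$ and fix a compatible isometry $\Phi:M\to N$ between reduced products of separable spaces. Our aim is to show that $\Phi$ is trivial. Passing to dense subsets, we may assume that all $M_m$ and $N_n$ are countable. We identify $M$ and $N$ with a single space $X$, which carries pseudometrics $d^M_S$ and $d^N_T$ coming from the two systems of coordinates. The situation is symmetric in $M$ and $N$.

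For $a,b\in X$, let $\nu_{ab}(S,T)$ be the distance between the components of $a$ and $b$ in the factor $X_{AC}$ given by Lemma~\ref{lem:commute} for $f_S$ and $g_T$. Thus, for every $c\in X$,
\begin{equation}\label{eq:nu}
\nu_{ab}(S,T)=d^N_T(f_S(a,c),f_S(b,c))=d^M_S(g_T(a,c),g_T(b,c))~.
\end{equation}
The first expression shows that $\nu_{ab}(S,T)$ depends on $a,b$ only through their $M$-coordinates in $S$.

By \eqref{eq:nu}, in each of the variables $S$ and $T$, the function $\nu_{ab}$ is the $\limsup$ of a fixed sequence over that variable. So it is monotone, it ignores finite changes, and it sends finite unions to maxima. Moreover, if $\nu_{ab}(S,T)>\epsilon$, then $S$ has an infinite subset all of whose infinite subsets $S'$ satisfy $\nu_{ab}(S',T)>\epsilon$. The same holds for $T$. We refer to this as \emph{thinning}.

We also have
\begin{equation}\label{eq:difference}
\begin{aligned}
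d^N_T(f_S(a,b),f_{S'}(a,b))&=\nu_{ab}(S\triangle S',T)~,\\
d^M_S(g_T(a,b),g_{T'}(a,b))&=\nu_{ab}(S,T\triangle T')~.
\end{aligned}
\end{equation}
Indeed, put $a'=g_T(a,b)$. Commutation gives $g_T(f_S(a,b),b)=f_S(a',b)$. Hence the first left-hand side equals $d(f_S(a',b),f_{S'}(a',b))=d^M_{S\triangle S'}(a',b)$, and \eqref{eq:nu} applies with $c=b$. The second identity is symmetric.

Finally, by Lemma~\ref{lem:commute}(ii) and Proposition~\ref{prop:product}, each $f_S$ is induced by maps $f^S_n:N_n^2\to N_n$, and each $g_T$ is induced by maps $g^T_m:M_m^2\to M_m$.

\subsection*{Narrow sets}

In this subsection we fix $a,b\in X$ and write $\nu=\nu_{ab}$.

\begin{definition}
A set $C\subseteq\omega$ is \emph{$\epsilon$-narrow} for $(a,b)$ if there is a band $J$ such that $\nu(S,T)\le\epsilon$ whenever $S\subseteq C$ and $J$ avoids $(S,T)$. It is \emph{narrow} if it is $0$-narrow.
\end{definition}

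For $S\subseteq\omega$, choose $\theta(S)\in\prod_nN_n$ representing $f_S(a,b)$. Define a continuous map $p^S:\prod_nN_n\to\prod_nN_n$ by $p^S(c)_n=f^S_n(c_n,\theta(\emptyset)_n)$. It induces $c\mapsto f_S(c,b)$, so
\begin{equation}\label{eq:p}
d(p^S(c),p^S(c'))\le d(c,c')~,\qquad d(p^S(\theta(S')),\theta(S\cap S'))=0~.
\end{equation}

\begin{lemma}\label{lem:sigma}
Let $\epsilon>0$ and let $A_\ast\subseteq\omega$ be infinite. There are an infinite $A\subseteq A_\ast$ and continuous maps $F_j:\pow(A)\to\prod_nN_n$, for $j<\omega$, such that every $x\subseteq A$ satisfies $d(F_j(x),\theta(x))\le\epsilon$ for some $j$.
\end{lemma}

\begin{proof}
Identify $A_\ast$ with $2^{<\omega}$, and let $B_\xi\subseteq A_\ast$ be the branch determined by $\xi\in2^\omega$. Let $Y$ be the set of triples $(\xi,A,x)$ with $x\subseteq A\subseteq B_\xi$, with the topology induced by $(\xi,A,x)\mapsto(\xi,A,x,\theta(A),\theta(x))$. Let $O_j$ be the set of pairs $\{(\xi,A,x),(\xi',A',x')\}$ such that:
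\begin{itemize}
\item $\xi\ne\xi'$ and $x\cap A'=x'\cap A$;
\item for some $n\ge j$, we have $\theta(A)_n=\theta(A')_n$ and $d(\theta(x)_n,\theta(x')_n)>\epsilon$.
\end{itemize}
This set is open, because $B_\xi\cap B_{\xi'}$ is finite and locally constant on distinct pairs. Apply Fact~\ref{fact:OCA} with $\cW_j=\{O_j\}$.

Suppose that (2) holds, with $u(\zeta)=(\xi_\zeta,A_\zeta,x_\zeta)$. The set $z=\bigcup_\zeta x_\zeta$ satisfies $z\cap A_\zeta=x_\zeta$ for all $\zeta$. By \eqref{eq:p} there is $\kappa(\zeta)$ such that
\[d(p^z(\theta(A_\zeta))_n,\theta(x_\zeta)_n)\le\epsilon/2\qquad\text{for all }n\ge\kappa(\zeta)~.\]
Take distinct $\zeta,\zeta'$ with $\kappa(\zeta)=\kappa(\zeta')\le|\zeta\wedge\zeta'|$. As $p^z$ acts coordinatewise, no $n\ge|\zeta\wedge\zeta'|$ satisfies the second condition for this pair. This is a contradiction.

So $Y=\bigcup_jY_j$ as in (1). Let $D_j$ be a countable dense subset of $Y_j$, and fix $\xi$ which is not the first coordinate of any element of $\bigcup_jD_j$. Enumerate as $(j_i,n_i,y_i)_{i<\omega}$ all triples with $n_i\ge j_i$ and $y_i\in N_{n_i}$. We construct distinct points $m_i\in B_\xi$, and write $A_i=\{m_0,\dots,m_{i-1}\}$. At stage $i$, for each $t\subseteq A_i$, choose if possible $(\xi_{i,t},A_{i,t},x_{i,t})\in D_{j_i}$ such that
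\[A_i\subseteq A_{i,t}~,\qquad x_{i,t}\cap A_i=t~,\qquad\theta(A_{i,t})_{n_i}=y_i~.\]
Each set $A_{i,t}$ meets $B_\xi$ in a finite set. So we can pick $m_i\in B_\xi\setminus A_i$ outside all the sets $A_{i',t}$ with $i'\le i$. Let $A=\{m_i:i<\omega\}$. Then $A\cap A_{i,t}=A_i$ whenever $A_{i,t}$ is defined.

For $n\ge j$, let $i$ be the index of $(j,n,\theta(A)_n)$, and put $F_j(x)_n=\theta(x_{i,t})_n$ where $t=x\cap A_i$. Use a fixed value if $n<j$ or if no choice was possible. The maps $F_j$ are continuous. Suppose that $(\xi,A,x)\in Y_j$, and take $n,i,t$ as above. The choice was possible since $D_j$ is dense, and $x\cap A_{i,t}=t=x_{i,t}\cap A$. As $[Y_j]^2$ misses $O_j$, we get $d(\theta(x)_n,F_j(x)_n)\le\epsilon$.
\end{proof}

A \emph{cube} is a set of the form $\{x_0\cup x:x\subseteq E\}$, where $E$ is infinite and disjoint from $x_0$. Recall that a comeagre subset of $2^\omega$ contains all points matching a suitable pattern on infinitely many intervals of a suitable interval partition. In particular, every nonmeagre Borel set contains a cube.

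\begin{lemma}\label{lem:narrow}
For every $\epsilon>0$, every infinite set has an infinite $5\epsilon$-narrow subset.
\end{lemma}

\begin{proof}
Take $A$ and $F_j$ from Lemma~\ref{lem:sigma}. There are $j$ and a cube $\{x_0\cup x:x\subseteq E\}\subseteq\pow(A)$ each of whose subcubes contains a point where $d(F_j,\theta)\le\epsilon$. Otherwise we could build a decreasing sequence of cubes, the $j$-th containing no such point for $F_j$. By compactness these cubes would have a common point, contradicting Lemma~\ref{lem:sigma}.

Split $E$ into infinite sets $C$ and $C'$, and define a continuous map on $\pow(E)$ by $G(x)=p^C(F_j(x_0\cup x))$. Call $x\subseteq E$ \emph{correct} if $d(G(x),\theta(x\cap C))\le\epsilon$. By \eqref{eq:p}, every cube in $\pow(E)$ contains a correct point.

Fix $S\subseteq C$. The set of $y\subseteq C'$ such that $S\cup y$ is correct is Borel and meets every cube, so it is comeagre. Hence, for comeagrely many $y$, all finite modifications of $S\cup y$ are correct. By the Kuratowski--Ulam Theorem, the Borel set
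\[\mathcal G=\{x\subseteq E:d(G(x'),G(x''))\le2\epsilon\text{ for all finite modifications $x',x''$ of $x$}\}\]
is therefore comeagre.

We now partition $E$ into finite intervals $B_0<K_0<B_1<K_1<\cdots$, where each $B_i$ contains points $m_i\in C$ and $m_i'\in C'$. We also choose $t_i\subseteq K_i$ and $k_0<k_1<\cdots$, so that:
\begin{enumerate}[(a)]
\item if $x\cap K_i=t_i$ and $x'$ differs from $x$ only below $K_i$, then $d(G(x)_n,G(x')_n)\le3\epsilon$ for all $n\ge k_i$;
\item if $n<k_i$, then $G(x)_n$ depends only on $x\cap[0,\max K_i]$.
\end{enumerate}
Suppose that $B_i$ has been chosen. Let $H_k$ be the set of $x$ such that $d(G(x')_n,G(x'')_n)\le3\epsilon$ for all $n\ge k$ and all $x',x''$ which agree with $x$ above $B_i$. The sets $H_k$ are closed, increasing, and invariant under changes in $[0,\max B_i]$. They cover $\mathcal G$, so one of them has nonempty interior. This gives $k_i$, $K_i$ and $t_i$ satisfying (a). We then lengthen $K_i$ to obtain (b), using the uniform continuity of $G$.

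Let $i\ge1$, and let $x,x'$ agree on $K_{i-1}\cup B_i\cup K_i$ with $x\cap K_{i-1}=t_{i-1}$. Changing $x$ first above $K_i$ and then below $K_{i-1}$, we get
\begin{equation}\label{eq:stabilised}
d(G(x)_n,G(x')_n)\le3\epsilon\qquad\text{for }k_{i-1}\le n<k_i~.
\end{equation}
We claim that the band $J=\{(m_i,n):i\ge1,\ k_{i-1}\le n<k_i\}$ witnesses that $\{m_i:i\ge1\}$ is $5\epsilon$-narrow. Let $S$ be an infinite subset of this set, and suppose that $J$ avoids $(S,T)$. Put $t=\bigcup_it_i$ and $S'=\{m_i':m_i\in S\}$. There are $y,y'\subseteq S'$ such that $x=t\cup S\cup y$ and $x'=t\cup y'$ are correct. If $n\in T$ and $k_{i-1}\le n<k_i$, then $m_i\notin S$, so $x$ and $x'$ both miss $B_i$. Hence $d_T(G(x),G(x'))\le3\epsilon$ by \eqref{eq:stabilised}. Since $(x\cap C)\triangle(x'\cap C)=S$, equation \eqref{eq:difference} gives
\[\nu(S,T)=d_T(\theta(x\cap C),\theta(x'\cap C))\le5\epsilon~.\qedhere\]
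\end{proof}

\begin{corollary}\label{cor:narrow}
The sets which are narrow for $(a,b)$ form a nonmeagre subset of $\pow(\omega)$.
\end{corollary}

\begin{proof}
Choose a decreasing sequence of infinite sets $C_k$, where $C_k$ is $2^{-k}$-narrow with band $J_k$. An infinite set almost contained in every $C_k$ is narrow, as witnessed by the diagonal union of the $J_k$'s. So there is an infinite narrow set.

Given a partition of $\omega$ into finite intervals $I_i$, apply this to $M=\prod_i(\prod_{m\in I_i}M_m)/\frechet$, for which $\Phi$ is still compatible. We obtain a narrow set containing infinitely many of the $I_i$'s. As subsets of narrow sets are narrow, there is a narrow set matching any given pattern on infinitely many of the $I_i$'s. So every comeagre set contains a narrow set.
\end{proof}

\subsection*{A uniform band}

We now let $a,b$ vary, and fix $\epsilon>0$. Put $E_m=M_m^2\times\{0,1\}$, and view elements of $\prod_mE_m$ as triples $(a,b,C)$ with $C\subseteq\omega$. Let $\cX$ be the set of triples such that $C$ is narrow for $(a,b)$. By Corollary~\ref{cor:narrow} and the Kuratowski--Ulam Theorem, $\cX$ is nonmeagre.

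Let $e=(a,b,C)\in\cX$. By \eqref{eq:difference}, Corollary~\ref{cor:band} applies to the map $T\mapsto(g^T_m(a_m,b_m))_{m\in C}$. So we can fix a band $J^e\subseteq C\times\omega$ and maps $h^e_m:\pow(J^e[m])\to M_m$ such that, for every $T$,
\begin{equation}\label{eq:local}
\limsup_{m\in C}d\bigl(h^e_m(T\cap J^e[m]),g^T_m(a_m,b_m)\bigr)=0~.
\end{equation}
For $m\notin C$ we have $J^e[m]=\emptyset$, and $h_m^e$ is arbitrary. Given a finite set $K$ and $h:\pow(K)\to M_m$, call $n\in K$ a \emph{pivot} of $h$ if $d(h(t),h(t\triangle\{n\}))>\epsilon$ for \emph{every} $t\subseteq K$.

\begin{lemma}\label{lem:pivot}
Let $e=(a,b,C)\in\cX$ and $S\subseteq C$. If $\nu_{ab}(S,T)>\epsilon$, then $h^e_m$ has a pivot in $T$ for some $m\in S$.
\end{lemma}

\begin{proof}
Thin $T$ so that it meets each $J^e[m]$ in at most one point. Then thin $S$ so that the sets $J^e[m]$, for $m\in S$, are pairwise disjoint. If the conclusion fails, then for each $m\in S$ there is $t_m\subseteq J^e[m]$ with
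\[d\bigl(h^e_m(t_m),h^e_m(t_m\triangle(T\cap J^e[m]))\bigr)\le\epsilon~.\]
Put $T'=\bigcup_{m\in S}t_m$. By \eqref{eq:difference} and \eqref{eq:local}, $\nu_{ab}(S,T)=d^M_S(g_{T'}(a,b),g_{T'\triangle T}(a,b))\le\epsilon$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:one sided}
There is $R_1\subseteq\omega\times\omega$, with all sets $R_1^{-1}[n]$ finite, which has the following property. For all $a,b\in X$ there is a band $R_1^{ab}\subseteq R_1$ such that $\nu_{ab}(S,T)\le\epsilon$ whenever $R_1^{ab}$ avoids $(S,T)$.
\end{lemma}

\begin{proof}
Let $V_m$ be the countable set of pairs $(K,h)$ with $K\subseteq\omega$ finite and $h:\pow(K)\to M_m$. The rank of $(K,h)$ is $\max(K\cup\{0\})$. The clashes of $(K,h)$ and $(K',h')$ are the pivots of $h$ outside $K'$ and the pivots of $h'$ outside $K$. Apply Lemma~\ref{lem:ladder} with $\phi(e)_m=(J^e[m],h^e_m)$.

Suppose (b). Say that $T\subseteq\omega$ \emph{exposes} the rung $(m,x,(K,h),(K',h'),n)$ if
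\[d(h(T\cap K),h'(T\cap K'))>\epsilon/2~.\]
Replacing $T$ by $T\triangle\{n\}$ moves one of these two points by more than $\epsilon$ and fixes the other. So at least one of $T$ and $T\triangle\{n\}$ exposes the rung. In a ladder, this replacement has no effect on the earlier rungs, since $n$ exceeds their ranks. Hence, for the uniform measure on $\pow(\omega)$, the probability that $T$ exposes no rung of a ladder with $k$ rungs is at most $2^{-k}$. Since
\[\sum_{j<\omega}2^j\cdot2^{-2^{j+1}}<1~,\]
a single set $T$ exposes a rung of every $\lambda_s$.

For $e=(a,b,C)\in\cX$, choose $\kappa(e)$ so that, for this $T$, the distance in \eqref{eq:local} is at most $\epsilon/4$ for all $m\in C$ with $m\ge\kappa(e)$. Let $e=(a,b,C)$ and $e'=(a',b',C')$ realise $\lambda_s$, with $\kappa(e),\kappa(e')\le|s|$. Let $m$ be the coordinate of an exposed rung of $\lambda_s$. There is a clash at $m$ and $e_m=e'_m$, so $m\in C\cap C'$. Thus $h^e_m(T\cap J^e[m])$ and $h^{e'}_m(T\cap J^{e'}[m])$ are both within $\epsilon/4$ of the point $g^T_m(a_m,b_m)=g^T_m(a'_m,b'_m)$. This contradicts exposure.

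Hence (a) holds. Increasing $l$, we may assume that $\cU'$ projects onto $E_m$ for all $m\ge l$. For $m\ge l$ and $x,y\in M_m$, define the finite set
\[K_m(x,y)=\bigcap\{J^{e'}[m]:e'\in\cU',\ e'_m=(x,y,1)\}~.\]
Let $R_1$ be the set of $(m,n)$ such that $m\ge l$ and $n\in K_m(x,y)$ for some $x,y$. Suppose that some $n$ belongs to $K_m(x_m,y_m)$ for infinitely many $m$. By Lemma~\ref{lem:nonmeagre}, some $e'\in\cU'$ equals $(x_m,y_m,1)$ at infinitely many of these $m$. Then $J^{e'}$ is not a band, which is absurd. So all the sets $R_1^{-1}[n]$ are finite.

For $a,b\in\prod_mM_m$, let $R_1^{ab}=\{(m,n):m\ge l,\ n\in K_m(a_m,b_m)\}$. This is a band contained in $R_1$. Suppose that $\nu_{ab}(S,T)>\epsilon$. We may assume that $S$ and $T$ miss $[0,l)$ and, by thinning, that $\nu_{ab}(S',T)>\epsilon$ for every infinite $S'\subseteq S$. By Lemma~\ref{lem:nonmeagre} there are $e=(a',b',C)\in\cU$ and an infinite $S'\subseteq S$ such that $e_m=(a_m,b_m,1)$ for $m\in S'$. Then $S'\subseteq C$ and $\nu_{a'b'}(S',T)=\nu_{ab}(S',T)>\epsilon$. Lemma~\ref{lem:pivot} gives $m\in S'$ and a pivot $n\in T$ of $h^e_m$. By (a), $n\in J^{e'}[m]$ for every $e'\in\cU'$ with $e'_m=e_m$. So $(m,n)\in R_1^{ab}\cap(S\times T)$.
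\end{proof}

\begin{proposition}\label{prop:band}
There is a band $R$ such that $\nu_{ab}(S,T)=0$ for all $a,b\in X$ whenever $R$ avoids $(S,T)$.
\end{proposition}

\begin{proof}
Exchanging the roles of $M$ and $N$ in Lemma~\ref{lem:one sided} gives a set $R_2$ with all $R_2[m]$ finite, and bands $R_2^{ab}\subseteq R_2$ with the same property as the $R_1^{ab}$. Then $R^\epsilon=R_1\cap R_2$ is a band.

Suppose that $R^\epsilon$ avoids $(S,T)$ and that $\nu_{ab}(S,T)>\epsilon$. Thin $T$ so that it meets each set $R_1^{ab}[m]\cup R_2^{ab}[m]$ in at most one point. For $m\in S$, this point cannot lie in both $R_1^{ab}[m]$ and $R_2^{ab}[m]$. Hence $S=S_1\cup S_2$, where $R_i^{ab}$ avoids $(S_i,T)$, and so $\nu_{ab}(S,T)\le\epsilon$. This contradiction shows that $\nu_{ab}(S,T)\le\epsilon$ for all $a,b$ whenever $R^\epsilon$ avoids $(S,T)$. Take for $R$ the diagonal union of the bands $R^{1/k}$.
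\end{proof}

\subsection*{The common refinement}

\begin{theorem}\label{thm:main}
Assume $\OCA$. An isometry between reduced products of separable metric spaces is trivial if and only if it is compatible.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:trivial compatible}, it remains to show that our $\Phi$ is trivial. Take $R$ from Proposition~\ref{prop:band}. We may assume that it contains the diagonal. Suppose that $a,b\in\prod_mM_m$ agree on $R^{-1}[T]$, and let $S=\omega\setminus R^{-1}[T]$. Then $a=f_S(a,b)$, so $d^N_T(a,b)=\nu_{ab}(S,T)=0$. By Corollary~\ref{cor:band}, after enlarging $R$, there are maps $h_n:\prod_{m\in R^{-1}[n]}M_m\to N_n$ which induce $\Phi$.

Fix $o\in\prod_mM_m$. For $(m,n)\in R$ and $x\in M_m$, let $\alpha_{mn}(x)$ be the value of $h_n$ at the tuple obtained from $o$ by putting $x$ in position $m$. Let $P_{mn}\subseteq N_n$ be the image of $\alpha_{mn}$, and let $\alpha_m=(\alpha_{mn})_{n\in R[m]}$. We claim that
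\begin{equation}\label{eq:matrix}
\nu_{ab}(S,T)=\limsup_{(m,n)\in R\cap(S\times T)}d(\alpha_{mn}(a_m),\alpha_{mn}(b_m))~.
\end{equation}
Call $S$ \emph{sparse} if the sets $R[m]$, for $m\in S$, are pairwise disjoint. For sparse $S$, the claim is the first equality of \eqref{eq:nu} with $c=o$, computed with the $h_n$'s. In general, each side is a $\limsup$ over $m\in S$, so it is the supremum of its values on sparse subsets of $S$. The claim follows. Taking $S=T=\omega$, we see that the $\alpha_m$'s induce a distance-preserving map $\alpha:M\to P=\prod_{(m,n)\in R}P_{mn}/\frechet$.

Suppose that $\alpha$ is not onto. Then there are $\epsilon>0$, an infinite sparse $S$, and points $x_{mn}\in M_m$ such that, for each $m\in S$, the tuple $(\alpha_{mn}(x_{mn}))_{n\in R[m]}$ is at distance more than $\epsilon$ from the image of $\alpha_m$. Choose $c\in\prod_nN_n$ with $c_n=\alpha_{mn}(x_{mn})$ whenever $m\in S$ and $n\in R[m]$. Let $a\in\prod_mM_m$ represent the same point of $X$. For $m\in S$, pick $n(m)\in R[m]$ such that $d(\alpha_{m,n(m)}(a_m),c_{n(m)})>\epsilon$. Put $T=\{n(m):m\in S\}$. Define $b_m=x_{m,n(m)}$ for $m\in S$, and $b_m=o_m$ otherwise. Then $h_n(b\rs R^{-1}[n])=c_n$ for $n\in T$, so $d^N_T(a,b)=0$. But $d^N_T(a,b)\ge\nu_{ab}(S,T)\ge\epsilon$ by \eqref{eq:matrix}, a contradiction.

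So $\alpha$ and $\beta=\alpha\Phi^{-1}$ are isometries. By \eqref{eq:matrix} with $S=\omega$, if two elements of $N$ agree on $T$, then their images under $\beta$ agree on $R\cap(\omega\times T)$. By Proposition~\ref{prop:product}, $\beta$ is induced by maps $\beta_n:N_n\to\prod_{m\in R^{-1}[n]}P_{mn}$. Finally, to return from the countable dense subsets to the original spaces, precompose $\alpha_k$ and $\beta_k$ with maps into these subsets which move points by at most $2^{-k}$.
\end{proof}

For classical algebraic structures, the approximations disappear.

\begin{corollary}\label{cor:algebras}
Assume $\OCA$. Let $M_m$ and $N_n$ be countable classical structures in a finite signature without relation symbols, and let $\Phi:M\to N$ be a compatible isomorphism. Then in Definition~\ref{def:trivial} the $P_{mn}$ can be taken to be structures, and all but finitely many $\alpha_m$ and $\beta_n$ to be isomorphisms.
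\end{corollary}

\begin{proof}
The spaces $P_{mn}\subseteq N_n$ constructed above are discrete, so almost all $\alpha_m$ and $\beta_n$ are bijections by Remark~\ref{rk:asymptotic}. By \eqref{eq:nu}, the relation $\nu_{ab}(S,T)=0$ between $a$ and $b$ is a congruence. Suppose that the kernel of $\alpha_{mn}$ is not a congruence for infinitely many $(m,n)\in R$. We can find $S,T$ such that $R\cap(S\times T)$ is a bijection between infinite sets and consists of pairs where one fixed operation witnesses this. Assembling the witnesses contradicts \eqref{eq:matrix}. Hence almost all $P_{mn}$ are quotient structures of $M_m$, and we replace the others by points. Now $\alpha$ is an isomorphism, hence so is $\beta$. As the signature is finite, almost all $\beta_n$ are homomorphisms.
\end{proof}

\section{Strict refinement and Palyutin formulas}
\label{sec:palyutin}

In this section we fix a countable metric signature. A theory is \emph{preserved under reduced products} if its models are closed under reduced products by arbitrary filters. This is the case for the complete theory of any reduced product by $\frechet$ \cite[Section 3]{Fro}. Palyutin formulas are closed under $\max$ and nondecreasing connectives. Beyond this, we only need the following.

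\begin{fact}[\cite{Fro}, Proposition 3.3 and Theorem 4.3]\label{fact:palyutin}
\leavevmode
\begin{enumerate}[(a)]
\item The value of a Palyutin formula in a reduced product by a filter $F$ is the $\limsup$ along $F$ of its values in the factors. In particular, $\pi^{A\times B}(x)=\max(\pi^A(x_A),\pi^B(x_B))$.
\item Let $\theory'$ be a consistent theory. Suppose that $C$ satisfies every consequence $\pi\le r$ of $\theory'$ in which $\pi$ is a Palyutin sentence. Then there are a filter $F$ and a structure $D$ such that $C^F\times D$ is isomorphic to a reduced product, by some filter, of models of $\theory'$.
\end{enumerate}
\end{fact}

\begin{theorem}\label{thm:theories}
Assume $\OCA$. Let $\theory$ be a consistent theory which is preserved under reduced products. The following are equivalent:
\begin{enumerate}[(i)]
\item Every model of $\theory$ has the strict refinement property;
\item For every $\epsilon>0$ there is a Palyutin formula $\pi$ such that, in all models of $\theory$,
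\[\pi(x,x,z,w)\le 0,\qquad \pi(x,y,x,y)\le 0,\qquad \pi(x,y,z,z)\le 0\ \Rightarrow\ d(x,y)\le\epsilon~;\]
\item If $M\models\theory$ and $N$ are reduced products of separable structures, then every isomorphism $M\to N$ is trivial;
\item For every separable $M\models\theory$, every automorphism of $M^{\frechet}$ is trivial.
\end{enumerate}
Only the implication (i) $\Rightarrow$ (iii) uses $\OCA$.
\end{theorem}

\begin{proof}
Assume (i). Add constants $x,y,z,w$, and let $\theory'$ be $\theory$ together with the condition $\min(d(x,y),\max(d(x,z),d(y,w)))=0$. Let $\Pi$ be the set of Palyutin formulas $\pi(x,y,z,w)$ such that $\theory'\models\pi\le0$. We claim that if a structure $C$ satisfies $z=w$, and $\pi\le0$ for all $\pi\in\Pi$, then it satisfies $x=y$.

By Fact~\ref{fact:palyutin}(b), some $C^F\times D$ is a reduced product $N$ of models of $\theory'$. In particular $N\models\theory$. Splitting the index set according to whether $x=y$, we write $N=A\times B$ with $x_A=y_A$ and $(x_B,y_B)=(z_B,w_B)$. One of the two factors may be absent, and then the claim is clear. Otherwise, by (i) and Lemma~\ref{lem:commute}, we have $C^F=X_{AC}\times X_{BC}$. The components of $x$ and $y$ agree in $X_{AC}$. In $X_{BC}$ they are the components of $z$ and $w$, which also agree. So $x=y$ in $C^F$, hence in $C$.

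By the Compactness Theorem, for each $\epsilon>0$, finitely many conditions $\pi\le0$ with $\pi\in\Pi$ together with $z=w$ imply $d(x,y)\le\epsilon$. The maximum of these formulas satisfies (ii).

Assume (ii). Let $f$ and $g$ be decompositions $M=A\times B=C\times D$ of a model of $\theory$. Let $z,w,u\in M$ with $z_A=w_A$, and put $x=g(z,u)$ and $y=g(w,u)$. Fix $\epsilon>0$ and the corresponding $\pi$. By Fact~\ref{fact:palyutin}(a), the first two conditions on $\pi$ hold in all four factors. We have $(x,y)=(z,w)$ in $C$ and $x=y$ in $D$, so $\pi^M(x,y,z,w)\le0$. Hence $\pi^A(x_A,y_A,z_A,z_A)\le0$. Give these points a common $B$-component $b$. As $\pi^B(b,b,b,b)\le0$, the third condition yields $d(x_A,y_A)\le\epsilon$. Thus $x_A=y_A$. The same argument applies to the other variable of $g$, and to $B$. So $f$ and $g$ commute by Lemma~\ref{lem:commute}, and (i) holds.

Under (i), any isomorphism as in (iii) is compatible. Indeed, each $f_S$ and each $g_T$ is either a decomposition of the structure or a projection, and projections commute with all decompositions. So (iii) follows from Theorem~\ref{thm:main}. Clearly (iii) implies (iv).

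Suppose finally that a model $M$ of $\theory$ has decompositions $f,g$ which do not commute. We may assume that $M$ is separable, by passing to an elementary substructure which is closed under $f$ and $g$ and contains witnesses. The map $\sigma_f(x,y)=(f(x,y),f(y,x))$ is an involutive automorphism of $M\times M$. It carries the obvious decomposition $q$ of $M\times M$ to the decomposition
\[q_f((x,y),(x',y'))=(f(x,x'),f(y',y))~.\]
Looking at first coordinates, we see that $q_f$ and $q_g$ do not commute. Applying $\sigma_g$, it follows that the image of $q$ under $\sigma_g\sigma_f$ does not commute with $q$. Let $\Phi$ be the automorphism of $M^{\frechet}$ which acts as $\sigma_g\sigma_f$ on each pair of coordinates $(2n,2n+1)$. Taking the even numbers for $S$ and $T$ shows that $\Phi$ is not compatible. So (iv) fails, by Proposition~\ref{prop:trivial compatible}.
\end{proof}

\begin{remark}
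The criterion of \cite{FGT} for recognising coordinates is that $z=w\to x=y$ be equivalent to a Palyutin formula. Such a formula satisfies the three conditions of (ii). Condition (ii) is weaker: it holds for instance in all Boolean algebras, with the formula $x\triangle y\le z\triangle w$.
\end{remark}

\begin{remark}
The nontrivial automorphism built in the last step of the proof still has a continuous lifting. We do not claim that the failure of (i) always produces automorphisms without a Borel lifting. For groups, Theorem~\ref{thm:groups} gives such a stronger alternative.
\end{remark}

\section{Rigidity theorems}
\label{sec:rigidity}

\subsection*{Connected structures}

A metric space is \emph{chain-connected} if, for every $\epsilon>0$, any two of its points are joined by a finite chain with steps of length at most $\epsilon$. Connected spaces are chain-connected. We first recall Hashimoto's theorem, with a short proof. Decompositions of a poset are taken with respect to the product order, and a poset is \emph{connected} if its comparability graph is.

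\begin{lemma}[\cite{Has}]\label{lem:hashimoto}
Any two decompositions of a connected poset commute.
\end{lemma}

\begin{proof}
Let $f$ and $g$ be the decompositions $A\times B=C\times D$. As in Lemma~\ref{lem:commute}, and by symmetry, it suffices to show that $p_A=q_A$ implies $g(p,r)_A=g(q,r)_A$. Since $B$ is connected, we may assume that $p\le q$. The equality holds for $r=p$, because $p\le g(q,p)\le q$.

Let $r\le r'$. Computing in $C\times D$, the elements $g(q,r)$ and $g(p,r')$ have least upper bound $g(q,r')$ and greatest lower bound $g(p,r)$. The same relations hold between their $A$-components. Hence each of the equalities $g(p,r)_A=g(q,r)_A$ and $g(p,r')_A=g(q,r')_A$ is equivalent to $g(q,r)_A\le g(p,r')_A$. By connectedness, the equality holds for all $r$.
\end{proof}

\begin{lemma}\label{lem:connected}
A chain-connected metric space $X$ has the strict refinement property.
\end{lemma}

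\begin{proof}
Fix $\epsilon>0$, and let $U(x)$ be the closed ball of radius $\epsilon$ around $x$. Let $\mathcal O(X)$ be the set of nonempty sets $U(x)\cap U(y)$, ordered by inclusion. It is a connected poset, since $U(x)\cap U(y)\neq\emptyset$ whenever $d(x,y)\le\epsilon$.

Let $f$ be a decomposition $X=A\times B$. Balls of $X$ are products of balls, so $\mathcal O(X)=\mathcal O(A)\times\mathcal O(B)$. The resulting decomposition $\bar f$ satisfies $\bar f(U(x),U(y))=U(f(x,y))$. If $g$ is another decomposition of $X$, then $\bar f$ and $\bar g$ commute by Lemma~\ref{lem:hashimoto}. So the two sides of the commutation identity for $f$ and $g$ have the same ball of radius $\epsilon$, and are at distance at most $\epsilon$. As $\epsilon$ is arbitrary, they are equal.
\end{proof}

Combining this with Theorem~\ref{thm:main}, we obtain the following.

\begin{theorem}\label{thm:connected}
Assume $\OCA$. Let $M$ and $N$ be reduced products of separable metric spaces. If $M$ is chain-connected, then every isometry $M\to N$ is trivial. In particular, this holds for every isomorphism with respect to any additional structure. \qed
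\end{theorem}

The hypothesis holds if for every $\epsilon>0$ there is $k$ such that, for all large $m$, any two points of $M_m$ are joined in $k$ steps of length at most $\epsilon$. Examples include geodesic spaces, unit balls of Banach spaces and of C*-algebras, unit balls of tracial von Neumann algebras with the trace norm, a fixed compact connected space, and symmetric groups of growing degree with the normalised Hamming metric. When the spaces cannot be approximately decomposed, the band reduces to a permutation. We give one instance.

\begin{corollary}
Assume $\OCA$. Let $X_m$ and $Y_n$ be nonzero separable Banach spaces with a common modulus of uniform convexity. Every isometry between the unit balls of $\ell_\infty(X_m)/c_0(X_m)$ and $\ell_\infty(Y_n)/c_0(Y_n)$ is induced by a bijection $\rho$ between cofinite subsets of $\omega$ and asymptotic isometries from the unit ball of $X_{\rho(n)}$ to that of $Y_n$.
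\end{corollary}

\begin{proof}
In the unit ball of a uniformly convex space, any two points have a unique midpoint. So this ball is not a product $A\times B$ with both factors nontrivial. Otherwise, take $a\ne a'$ in $A$ with a midpoint $a''$. As $B$ is connected, it has points $b\ne b'$ with $d(b,b')\le d(a,a')/2$. Then $(a'',b)$ and $(a'',b')$ are both midpoints of $(a,b)$ and $(a',b)$.

The unit balls in the statement are the reduced products of the unit balls of the $X_m$ and of the $Y_n$. Take $R$ and $P_{mn}$ as given by Theorem~\ref{thm:connected}. Ultraproducts of the $X_m$ are uniformly convex. By the first paragraph and Remark~\ref{rk:asymptotic}, the largest diameter among the $P_{mn}$, for $n\in R[m]$, tends to $2$ as $m\to\infty$, and the second largest tends to $0$. The same holds with $m$ and $n$ exchanged. So the pairs $(m,n)$ with $\operatorname{diam}P_{mn}\ge1$ form, up to a finite set, the graph of a bijection between cofinite sets, and the other factors can be discarded.
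\end{proof}

\subsection*{Groups}

Let $G=\prod_nG_n/\frechet$, where the $G_n$ are countable groups. Its centre is $Z=\prod_nZ(G_n)/\frechet$. For $S\subseteq\omega$, let $G_S$ be the direct factor consisting of the elements which are trivial outside $S$, and let $x_S$ be the component of $x$ in $G_S$.

\begin{theorem}\label{thm:groups}
\leavevmode
\begin{enumerate}[(a)]
\item If there is a nontrivial homomorphism $G\to Z$, then $G$ has $2^\cont$ automorphisms.
\item Otherwise, $\OCA$ implies that every isomorphism from $G$ onto a reduced product of countable groups is trivial, in the exact form of Corollary~\ref{cor:algebras}.
\end{enumerate}
\end{theorem}

\begin{proof}
For (b), it suffices to show that $G$ has the strict refinement property, and this is a classical computation. Let $G=A\times B=C\times D$, with projections $p_A,p_B,p_C,p_D$ viewed as endomorphisms. For $a\in A$ and $b\in B$,
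\[[p_C(a),b]=[p_C(a),p_C(b)]=p_C([a,b])=1~.\]
So $p_Bp_Cp_A$ takes its values in $Z$, and is therefore trivial. Hence $p_C(A)\subseteq A$. In the same way, $p_C$ and $p_D$ both preserve $A$ and $B$. The operation $(x,y)\mapsto p_C(x)p_D(y)$ thus satisfies Lemma~\ref{lem:commute}(ii).

For (a), write $G^{\mathrm{ab}}=G/[G,G]$ additively. One of the following holds:
\begin{enumerate}[(1)]
\item for some prime $p$, we have $pG^{\mathrm{ab}}\ne G^{\mathrm{ab}}$ and $Z$ has an element of order $p$;
\item neither $G^{\mathrm{ab}}$ nor $Z$ has finite exponent.
\end{enumerate}
Indeed, suppose that (1) fails. If $Z$ has exponent $e$, then $eG^{\mathrm{ab}}=G^{\mathrm{ab}}$. If $G^{\mathrm{ab}}$ has exponent $e$, then $Z$ has no $e$-torsion. In both cases every homomorphism $G\to Z$ would be trivial.

Let $\Bbbk$ be $\mathbb F_p$ in case (1) and $\mathbb Q$ in case (2). We find $g\in G$ and infinite sets $S_0,T_0$ such that, for all infinite $S\subseteq S_0$ and $T\subseteq T_0$, the element $g_S$ has nonzero image in $G_S^{\mathrm{ab}}\otimes\Bbbk$ and the additive group of $\Bbbk$ embeds in $Z(G_T)$.

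In case (1), take $g$ whose image lies outside $pG^{\mathrm{ab}}$. There are $n_1<n_2<\cdots$ such that $g_{n_k}$ is not a product of $k$ commutators and one $p$-th power. Let $S_0=\{n_k:k\ge1\}$, and let $T_0$ be the set of $n$ such that $Z(G_n)$ has an element of order $p$.

In case (2), for each $k$ some element of $G$ has its $k!$-th power outside $[G,G]$. So we can choose $n_1<n_2<\cdots$ and $g_{n_k}\in G_{n_k}$ whose $k!$-th power is not a product of $k\cdot k!$ commutators. Let $S_0=\{n_k:k\ge1\}$, and let $g$ be trivial elsewhere. If $j\ge1$ and $g_S^j$ were a product of $l$ commutators, then $g_{n_k}^{k!}$ would be a product of $l\cdot k!/j$ commutators for all large $k$ with $n_k\in S$. This is impossible, so $g_S$ has infinite order in $G_S^{\mathrm{ab}}$. Similarly, choose $n'_1<n'_2<\cdots$ and $z_k\in Z(G_{n'_k})$ with $z_k^{(k!)^2}\ne1$, and let $T_0=\{n_k':k\ge1\}$. For $q\in\mathbb Q$, the number $q\cdot k!$ is an integer for all large $k$. The map $q\mapsto(z_k^{q\cdot k!})_{n'_k\in T}$ embeds $\mathbb Q$ in $Z(G_T)$.

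Now fix \emph{disjoint} infinite sets $S\subseteq S_0$ and $T\subseteq T_0$, and an almost disjoint family $(S_\xi)_{\xi<\cont}$ of infinite subsets of $S$. Projecting to each $G_{S_\xi}$ shows that the elements $g_{S_\xi}$ are linearly independent in $G_S^{\mathrm{ab}}\otimes\Bbbk$. Hence there are $2^\cont$ homomorphisms $\chi:G_S\to Z(G_T)$. Each gives an automorphism $x\mapsto x\chi(x_S)$ of $G$, with inverse $x\mapsto x\chi(x_S)^{-1}$, and these automorphisms are distinct.
\end{proof}

Case (b) includes every sequence of countable groups with trivial centre, whether or not they are directly indecomposable. For a single finite group, the criterion is arithmetic.

\begin{corollary}
Let $H$ be a finite group. If $|H^{\mathrm{ab}}|$ and $|Z(H)|$ are coprime, then $\OCA$ implies that all automorphisms of $H^{\frechet}$ are trivial. Otherwise, $H^{\frechet}$ has $2^\cont$ automorphisms.
\end{corollary}

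\begin{proof}
As $H$ has finite commutator width, the abelianisation of $H^{\frechet}$ is $(H^{\mathrm{ab}})^{\frechet}$. Its centre is $Z(H)^{\frechet}$. There is a nontrivial homomorphism from the first to the second exactly when some prime divides both $|H^{\mathrm{ab}}|$ and $|Z(H)|$.
\end{proof}

Table~\ref{table:summary} collects the results of the last two sections. We leave open whether the dichotomy of the last corollary, between triviality under $\OCA$ and $2^\cont$ automorphisms in ZFC, holds for the reduced power of every finite structure.

\begin{table}[h]
\centering
\begin{tabular}{||l|l||}
\hline
Reduced product & Isomorphisms \\
\hline\hline
Theory satisfying Theorem~\ref{thm:theories}(ii) & All trivial under $\OCA$ \\
\hline
Chain-connected, any signature & All trivial under $\OCA$ \\
\hline
Group with $\operatorname{Hom}(G,Z(G))=0$ & All trivial under $\OCA$ \\
\hline
Group with $\operatorname{Hom}(G,Z(G))\ne0$ & $2^\cont$ automorphisms in ZFC \\
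\hline
\end{tabular}
\caption{Isomorphisms between reduced products of separable structures}
\label{table:summary}
\end{table}

\end{document}
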